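\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Boundary asymptotics for the gradient of large solutions:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0\le q\le 2$ and $h$ an exponential or a power, a theorem of Porretta and V\'eron describes the gradient of the solutions of $-\Delta u+h(u)+|\nabla u|^q=f$ that blow up on the boundary of a $C^2$ domain. We give a short proof of it. A change of unknown reduces all the cases to one degenerate equation, which is treated with the maximum principle, the gradient estimate for Poisson's equation and Liouville's theorem for harmonic functions. The proof needs no prior knowledge of the blow-up rate of $u$, no Bernstein estimate and no symmetry theorem for nonlinear problems in a half space. It also covers the more general nonlinearities studied by these authors.
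\end{abstract}

\section{Introduction}

In a domain $\Omega\subset\R^N$ of class $C^2$, $N\ge2$, consider the equation
\begin{equation}\label{eq}
-\Delta u+h(u)+|\nabla u|^q=f
\end{equation}
together with the condition
\begin{equation}\label{bc}
u(x)\to+\infty\qquad\text{as }d(x):=\dist(x,\partial\Omega)\to0 .
\end{equation}
Throughout, $0\le q\le2$, $f$ is bounded and measurable, and $h$ is continuous with $h(s)\to+\infty$ as $s\to+\infty$. Solutions are taken in $W^{2,p}_{\rm loc}$ for all finite $p$, so they are $C^1$ and the equation holds almost everywhere. Locally bounded weak solutions have this regularity \cite[Chapter 4]{LU}.

Solutions of \eqref{eq}--\eqref{bc} are called large. Without the gradient term their theory goes back to Keller \cite{K} and Osserman \cite{O}, and their derivatives were studied in \cite{BE,BM}. For linear $h$ and $1<q\le2$, Lasry and Lions \cite{LL} identified $u$ with the value function of a control problem for a diffusion confined to $\Omega$, whose optimal drift is determined by $\nabla u$. For other $h$, existence and blow-up rates are discussed in \cite{BG,G,P}.

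Our subject is the following result of Porretta and V\'eron \cite[Theorem 1.1]{PV}.

\begin{theorem}\label{main}
Let $u$ solve \eqref{eq}--\eqref{bc}, let $x_0\in\partial\Omega$, and let $\nu$ be the outward unit normal at $x_0$. The following limits hold as $x\to x_0$.

\smallskip
\noindent{\bf A.} Suppose $h(s)=e^{as}$ with $a>0$.
\begin{itemize}
\item[(1)] For $q=2$ and $a\le2$, one has $d\,\nabla u\to\nu$.
\item[(2)] For $q<2$, and also for $q=2$ and $a>2$, one has $d\,\nabla u\to\frac2a\,\nu$.
\end{itemize}
{\bf B.} Suppose $h(s)=|s|^{\beta-1}s$ with $\beta>0$ and $\max\{q,\beta\}>1$.
\begin{itemize}
\item[(3)] For $q\ge\frac{2\beta}{1+\beta}$, one has $d^{\frac1{q-1}}\nabla u\to b\,\nu$. Here $b=(q-1)^{-\frac1{q-1}}$ if the inequality is strict. In the case of equality,
\begin{equation}\label{b}
b=\alpha^{-\frac{2-q}{2(q-1)}}\Big(\frac{2-q}{q-1}\Big)^{\frac1{q-1}},
\end{equation}
where $\alpha$ is the positive root of $\frac{\alpha}{2-q}-\alpha^{q/2}=1$.
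\item[(4)] For $q<\frac{2\beta}{1+\beta}$, one has $d^{\frac{\beta+1}{\beta-1}}\nabla u\to b\,\nu$ with
$b=\frac2{\beta-1}\big[\frac{2(\beta+1)}{(\beta-1)^2}\big]^{\frac1{\beta-1}}$.
\end{itemize}
\end{theorem}

If $\Omega$ is bounded, as it is in the proofs of \cite{PV}, then by compactness these limits are uniform as $d(x)\to0$, with $\nu$ taken at the boundary point nearest to $x$. The condition $\max\{q,\beta\}>1$ is implicit in the formulas, and there is no large solution without it. The equation for $\alpha$ corrects a misprint in the original statement. These last two points are checked in the Appendix.

The proof in \cite{PV} starts from known boundary estimates for $u$, including those of \cite{BG,G,P}, and rescales $u$ separately in each regime. For $1<q<2$, compactness comes from Bernstein-type gradient bounds. The limits are then identified by classifying the solutions of several nonlinear problems in a half space (\cite[Corollary 2.6]{PV0}, \cite[Lemma 2.1 and Theorem 4.1]{PV}). A half-space classification is also the basis of the later work \cite{BDL} on fully nonlinear operators. For linear $h$ and more regular $f$, a complete expansion of $\nabla u$ is obtained in \cite{LP}.

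We use none of these results. In every case we put $w=\int_u^\infty ds/P(s)$ with an explicit function $P$. Then $w$ vanishes on $\partial\Omega$ and satisfies an equation of one fixed form. Near the boundary this equation makes $w$ subharmonic where $|\nabla w|\ge1+\eps$ and superharmonic where $|\nabla w|\le1-\eps$. Hopf's barriers for the Laplacian therefore show that $w$ is comparable to $d$. After that, either the maximum principle forces $w/d\to1$, or the rescalings of $w$ have harmonic limits. In both cases the limits are affine, and the gradients converge.

The closest earlier argument is due to Kim \cite[Theorem 4.8]{Kim}, for the equation $\Delta u=h(u)$. Under a growth condition on $h$, he proves that the Keller--Osserman integral $w$ of $u$ is $C^1$ up to the boundary of a $C^{1,1}$ domain. He obtains $w/d\to1$ from radial large solutions and their ODE asymptotics, and passes to the gradient by rescaling, a second change of unknown and $W^{2,p}$ estimates. Degenerate equations for $w$ appear earlier in the study of the hyperbolic radius; see Kichenassamy \cite{Ki}. Our argument dispenses with auxiliary large solutions and includes the gradient term, in whose presence $w/d\to1$ can fail. Rescaling at the boundary comes from \cite{BE,BM}, and a harmonic limit is already used in \cite{PV}, for $e^{-u}$ when $q=2$.

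Section 2 treats the degenerate equation. Section 3 contains only calculus: it deduces Theorem \ref{main} from two statements for general $h$, which also give the gradient limits in \cite[Theorems 2.1--2.3]{PV}.

\section{Asymptotic behaviour for a degenerate equation}

From now on $x_0$ and $\nu$ are fixed, and limits of functions of $x$ are taken as $x\to x_0$ in $\Omega$. We write $B_r(y)$ for an open ball and $B_r=B_r(0)$. Every function whose Laplacian appears is in $W^{2,p}_{\rm loc}$ for all finite $p$.

We use the maximum principle in the following form: if $\Delta v>0$ a.e.\ near a point, then $v$ has no local maximum there, because its spherical means about that point increase strictly. We also use the gradient estimate for Poisson's equation (\cite[Theorem 3.9]{GT}, applied to mollifications of $v$):
\begin{equation}\label{poisson}
|\nabla v(y)|\le c_N\Big(r^{-1}\|v\|_{L^\infty(B_r(y))}+r\,\|\Delta v\|_{L^\infty(B_r(y))}\Big).
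\end{equation}
It has the following classical consequence, of a type going back to Heinz \cite{H}.

\begin{lemma}\label{grad}
Let $M,L>0$ with $32c_N^2LM\le1$. If $|v|\le M$ and $|\Delta v|\le L(1+|\nabla v|^2)$ in $B_R$, and $v\in C^1(\overline B_R)$, then
\[
|\nabla v(0)|\le4c_N\max\{M/R,\sqrt{LM}\}.
\]
\end{lemma}

\begin{proof}
We may assume $R|\nabla v(0)|>4c_NM$. Let $y$ maximize $(R-|x|)|\nabla v(x)|$ over $\overline B_R$, and put $\delta=R-|y|$, $g=|\nabla v(y)|$. Then $g\ge|\nabla v(0)|$, $\delta g>4c_NM$, and $|\nabla v|\le2g$ in $B_{\delta/2}(y)$. Taking $r=2c_NM/g<\delta/2$ in \eqref{poisson} gives
\[
g\le\frac g2+\frac{2c_N^2LM}{g}\,(1+4g^2)\le\frac{3g}4+\frac{2c_N^2LM}{g}.
\]
Hence $g^2\le8c_N^2LM$.
\end{proof}

\begin{theorem}\label{key}
In a neighbourhood of $x_0$, let $w$ be continuous on $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$, and let it satisfy
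\begin{equation}\label{deg}
w\,\Delta w=K(x)\big(|\nabla w|^2-A_0(x)-A_1(x)|\nabla w|^\sigma\big)\qquad\text{a.e.\ in }\Omega,
\end{equation}
where $0\le\sigma<2$ and
\[
K,A_0,A_1\ge0,\qquad A_0+A_1\to1,\qquad K\to\kappa\in[0,\infty).
\]
Then $\dfrac dw\,\nabla w\to-\nu$. If $\kappa>0$, then also $\dfrac wd\to1$.
\end{theorem}

\begin{proof}
Let $0<\eps<1$. The quantity $A_0+A_1t^\sigma$ is at most $(A_0+A_1)(1+\eps)^{\sigma-2}t^2$ for $t\ge1+\eps$, and at least $(A_0+A_1)(1-\eps)^{\sigma-2}t^2$ for $0\le t\le1-\eps$. So there is $c_\eps>0$ such that, a.e.\ near $x_0$ and for either choice of sign,
\begin{equation}\label{sign}
\pm\,w\,\Delta w\ge c_\eps K|\nabla w|^2\qquad\text{wherever}\quad\pm(|\nabla w|-1)\ge\eps .
\end{equation}

\medskip
\noindent\emph{Step 1: $w$ is comparable to $d$.}
Choose $R$ so small that the hypotheses, and \eqref{sign} with $\eps=\frac12$, hold in $B_{5R}(x_0)$, and that every $\bar x\in\partial\Omega\cap B_R(x_0)$ has an exterior tangent ball $B_R(y_+)$ and an interior tangent ball $B_R(y_-)$. Consider the barriers
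\begin{align*}
\rho_+&=\Lambda\,\big(R^{-N}-|x-y_+|^{-N}\big)&&\text{in }D_+=\Omega\cap B_{2R}(y_+),\\
\rho_-&=\Lambda^{-1}\big(|x-y_-|^{-N}-R^{-N}\big)&&\text{in }D_-=B_R(y_-)\setminus\overline B_{R/2}(y_-).
\end{align*}
Since $\Delta|x|^{-N}=2N|x|^{-N-2}$, we have $\Delta\rho_+<0<\Delta\rho_-$. In $\Omega\cap B_{4R}(x_0)$ the function $w$ is bounded, and it is bounded away from zero where $d\ge R/2$. Hence, for a large $\Lambda$ independent of $\bar x$,
\[
|\nabla\rho_+|\ge2\ \text{ in }D_+,\qquad|\nabla\rho_-|\le\tfrac14\ \text{ in }D_-,\qquad
\pm(w-\rho_\pm)\le0\ \text{ on }\partial D_\pm .
\]
At an interior maximum of $\pm(w-\rho_\pm)$ we would have $\nabla w=\nabla\rho_\pm$. By \eqref{sign} and the continuity of $\nabla w$, it would follow that $\pm\Delta(w-\rho_\pm)>0$ a.e.\ nearby, which is impossible. Thus $\pm(w-\rho_\pm)\le0$ in $D_\pm$. Given $x$ close to $x_0$, take for $\bar x$ its nearest boundary point. Then $|x-y_\pm|=R\pm d(x)$, and we obtain a constant $C_0$ such that
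\begin{equation}\label{comp}
C_0^{-1}d\le w\le C_0\,d\qquad\text{near }x_0 .
\end{equation}

\medskip
\noindent\emph{Step 2: the rescalings of $w$ have affine limits.}
For a sequence $x_n\to x_0$ in $\Omega$, set
\[
d_n=d(x_n),\qquad w_n(\xi)=\frac{w(x_n+d_n\xi)}{d_n},\qquad\ell(\xi)=1-\nu\cdot\xi .
\]
This scaling preserves $\nabla w$ and $w\Delta w$. The signed distance to $\partial\Omega$ is $C^1$ near $x_0$, with gradient $-\nu$ at $x_0$. So on each compact subset $E$ of the half space $\Pi=\{\ell>0\}$, the function $w_n$ is defined for large $n$, and $d(x_n+d_n\xi)/d_n\to\ell(\xi)$ uniformly. By \eqref{comp}, $w_n$ stays between two positive constants on $E$, and \eqref{deg} gives
\begin{equation}\label{lap}
|\Delta w_n|\le C_E\,(\kappa+o(1))\,(1+|\nabla w_n|^2)\qquad\text{a.e.\ in }E .
\end{equation}
We claim that, along a subsequence,
\begin{equation}\label{flat}
w_n\to\mu\ell\quad\text{uniformly on }\overline B_{1/2},\qquad\text{for some }\mu>0 .
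\end{equation}

\emph{The case $\kappa=0$.} By \eqref{lap}, Lemma \ref{grad} applies to $w_n$ for large $n$ and bounds $\nabla w_n$ locally uniformly in $\Pi$. Then $\Delta w_n\to0$ in $L^\infty_{\rm loc}(\Pi)$, so a subsequence converges locally uniformly to a harmonic function $W$. By \eqref{comp}, $C_0^{-1}\ell\le W\le C_0\ell$. The odd reflection of $W$ across $\partial\Pi$ is harmonic in $\R^N$ and grows at most linearly, so it is affine by Liouville's theorem. Hence $W=\mu\ell$ with $\mu>0$.

\emph{The case $\kappa>0$.} We show that $w/d\to1$, which gives \eqref{flat} with $\mu=1$ for every sequence. Let $\mu_+=\limsup w/d$ and $\mu_-=\liminf w/d$. Both are finite and positive by \eqref{comp}. If $w/d\not\to1$, then $\pm(\mu_\pm-1)>2\eps$ for one of the two signs and some $\eps\in(0,1)$. Fix this sign, choose $x_n\to x_0$ with $w(x_n)/d_n\to\mu_\pm$, and for $0<\eta<\min\{\eps,\mu_\pm/2\}$ put
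\[
z_n=\pm(w_n-\mu_\pm\ell)-\eta|\xi|^2 .
\]
By the definition of $\mu_\pm$, we have $z_n\le o(1)-\eta/4$ on $\partial B_{1/2}$, while $z_n(0)\to0$. So for large $n$, $z_n$ has a local maximum in $B_{1/2}$. At that point, and hence near it, $|\nabla w_n+\mu_\pm\nu|<\eta$. In particular $\pm(|\nabla w_n|-1)>\eps$ and $|\nabla w_n|>\mu_\pm/2$ there. Since also $K\ge\kappa/2$ and $w_n\le2C_0$ for large $n$, \eqref{sign} yields
\[
\Delta z_n\ge\frac{c_\eps\,\kappa\,\mu_\pm^2}{16\,C_0}-2N\eta
\]
a.e.\ near the maximum. For small $\eta$ this contradicts the maximum principle.

\medskip
\noindent\emph{Step 3: the gradient.}
By \eqref{flat} and \eqref{lap}, the functions $v_n=w_n-\mu\ell$ tend to zero uniformly in $B_{1/2}$ and satisfy $|\Delta v_n|\le L(1+|\nabla v_n|^2)$ there, with $L$ independent of $n$. Lemma \ref{grad} gives $\nabla v_n(0)\to0$. Therefore, along the subsequence,
\[
\frac{d(x_n)}{w(x_n)}\,\nabla w(x_n)=\frac{\nabla w_n(0)}{w_n(0)}\longrightarrow\frac{-\mu\nu}{\mu}=-\nu .
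\]
Every sequence $x_n\to x_0$ has such a subsequence, so the theorem follows.
\end{proof}

\section{On the gradient of large solutions}

Let $u$ solve \eqref{eq}--\eqref{bc}. Let $P(s)$ be positive and $C^1$ for large $s$, with $1/P$ integrable at infinity, and put
\[
\psi(s)=\int_s^\infty\frac{dt}{P(t)},\qquad w=\psi(u).
\]
Near $x_0$ the function $w$ is well defined and positive, and it extends continuously by zero to $\partial\Omega$. We have $\nabla u=-P\nabla w$ and $\Delta u=PP'|\nabla w|^2-P\Delta w$, so \eqref{eq} becomes
\begin{equation}\label{change}
w\,\Delta w=\frac{\psi}{P}\Big(PP'\,|\nabla w|^2-P^q\,|\nabla w|^q-(h-f)\Big),
\end{equation}
where $\psi$, $P$, $P'$ and $h$ are evaluated at $u$. Note that $h(u)-f>0$ near $x_0$ and $f/h(u)\to0$. We shall choose $P$ to solve $PP'=P^q+h$, exactly if $q=2$ and asymptotically if $q<2$.

We begin with the quadratic case. Fix $s_0$ such that $h>0$ on $[s_0,\infty)$.

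\begin{theorem}\label{quad}
Let $q=2$ and $I(s)=\int_{s_0}^sh(t)e^{-2t}\,dt$. If $I'(s)/I(s)\to\lambda\in[0,\infty)$ as $s\to\infty$, then
\[
d\,\nabla u\to\frac2{2+\lambda}\,\nu .
\]
\end{theorem}

\begin{proof}
Take $P=e^s\sqrt{2I}$. Then $1/P$ is integrable at infinity, $PP'=P^2+h$, and $h/P^2\to\lambda/2$. By l'H\^opital's rule, $\lim\psi P=\lim P/P'=2/(2+\lambda)$. Equation \eqref{change} has the form \eqref{deg} with
\[
K=\frac{\psi h}{P}\to\frac{\lambda}{2+\lambda},\qquad A_0=1-\frac fh,\qquad A_1=0,\qquad\sigma=0 .
\]
Since $d\,\nabla u=-\psi(u)P(u)\,\frac dw\nabla w$, the result follows from Theorem \ref{key}.
\end{proof}

\begin{remark}
Each of the hypotheses (h1), (h2), (h3) of \cite[Theorem 2.1]{PV} implies that of Theorem \ref{quad}. Their conditions on $h(s+t)/h(s)$ are not needed, nor is the monotonicity of $h$.

When $I$ is bounded, a change of $s_0$ multiplies $w$ asymptotically by a constant different from $1$. Thus $w/d\to1$ can fail in Theorem \ref{key} when $\kappa=0$.
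\end{remark}

We turn to the subquadratic case. The symbol $\sim$ means that the ratio tends to $1$.

\begin{theorem}\label{sub}
Let $0\le q<2$, and suppose that $P$ satisfies
\begin{equation}\label{profile}
PP'\sim h+P^q,\qquad\psi P'\to\kappa\in(0,\infty)\qquad\text{as }s\to\infty .
\end{equation}
Let $F$ be the inverse function of $\psi$, so that $|F'|=P\circ F$. Then
\[
\frac{\nabla u}{|F'(d)|}\to\nu .
\]
\end{theorem}

\begin{proof}
Equation \eqref{change} has the form \eqref{deg} with
\[
K=\psi P',\qquad A_0=\frac{h-f}{PP'},\qquad A_1=\frac{P^q}{PP'},\qquad\sigma=q .
\]
By Theorem \ref{key}, $w\sim d$ and $\nabla w\to-\nu$. The derivative of $\log|F'(t)|$ with respect to $\log t$ is $-(\psi P')(F(t))$, which is bounded for small $t$. Hence $|F'(w)|\sim|F'(d)|$. Since $\nabla u=-|F'(w)|\nabla w$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $q=2$, apply Theorem \ref{quad}, with $\lambda=\max\{a-2,0\}$ in case A and $\lambda=0$ in case B. This proves (1) and the cases $q=2$ of (2) and (3).

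Let $q<2$; we apply Theorem \ref{sub}. In case A take $P=\sqrt{2/a}\,e^{as/2}$. Then $PP'=h$, $P^q=o(h)$, $\psi=2/(aP)$ and $\psi P'=1$. So \eqref{profile} holds and $|F'(t)|=2/(at)$, which proves (2).

In case B take $P=cs^m$ with $c>0$ and $m>1$. Then
\begin{equation}\label{power}
\psi=\frac{s^{1-m}}{c(m-1)},\qquad\psi P'=\frac m{m-1},\qquad
|F'(t)|=c^{-\frac1{m-1}}\big((m-1)t\big)^{-\frac m{m-1}},
\end{equation}
and \eqref{profile} reduces to
\begin{equation}\label{balance}
mc^2s^{2m-1}\sim h(s)+c^qs^{mq}.
\end{equation}

If $q<\frac{2\beta}{1+\beta}$, then $\max\{q,\beta\}>1$ forces $\beta>1$. Choose $m=\frac{1+\beta}2$ and $c=m^{-1/2}$. Since $mq<\beta=2m-1$, \eqref{balance} holds, and \eqref{power} gives (4).

If $q\ge\frac{2\beta}{1+\beta}$, then $\max\{q,\beta\}>1$ forces $q>1$. Choose $m=\frac1{2-q}$, so that $2m-1=mq=\frac q{2-q}\ge\beta$. The limit $\theta=\lim_{s\to\infty}h(s)/s^{mq}$ equals $1$ if $q=\frac{2\beta}{1+\beta}$, and $0$ otherwise. Relation \eqref{balance} holds when $\alpha=c^2$ solves
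\begin{equation}\label{alpha}
\frac{\alpha}{2-q}-\alpha^{q/2}=\theta .
\end{equation}
There is exactly one positive root, because $\alpha^{q/2-1}+\theta/\alpha$ decreases strictly from $\infty$ to $0$. Now \eqref{power} reads $|F'(t)|=b\,t^{-1/(q-1)}$, with $b$ given by \eqref{b}. For $\theta=0$ we have $\alpha^{(2-q)/2}=2-q$, and so $b=(q-1)^{-1/(q-1)}$. This proves (3).
\end{proof}

\begin{remark}
Theorem \ref{sub} also gives the results of \cite{PV} for $q<2$ and a general nondecreasing $h$ tending to infinity. Put $H(s)=\int_0^sh$.
\begin{itemize}
\item[(a)] Suppose $h/H\to\lambda>0$, and take $P=\sqrt{2H}$. Then $PP'=h$, $P^q=o(h)$ and $P'/P\to\lambda/2$. So $\psi$ is finite, $\psi P\to2/\lambda$ by l'H\^opital's rule, and $\kappa=1$. We obtain $d\,\nabla u\to\frac2\lambda\nu$, which is \cite[Theorem 2.2]{PV}.

\item[(b)] Suppose $H^{q/2}=o(h)$ and $h(st)/h(s)\to t^\gamma$ for all $t>0$, with $\gamma>1$. Again $P=\sqrt{2H}$ satisfies $PP'=h$ and $P^q=o(h)$. By dominated convergence $H/(sh)\to1/(\gamma+1)$, so $sP'/P\to m=\frac{\gamma+1}2>1$. Hence $\psi$ is finite, $\psi P/s\to\frac1{m-1}$ by l'H\^opital's rule, and $\kappa=\frac m{m-1}$. This is \cite[Theorem 2.3(i)]{PV}, where $\tilde F'$ is to be read as $|\tilde F'|$.

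\item[(c)] Suppose $q>1$ and $h^{2/q}/H\to l\in[0,\infty)$. Then $(H^{1-q/2})'$, and hence $H^{1-q/2}/s$, tends to $\frac{2-q}2\,l^{q/2}$. It follows that
\[
\frac{h}{s^{q/(2-q)}}=\frac h{H^{q/2}}\Big(\frac{H^{1-q/2}}s\Big)^{\frac q{2-q}}\longrightarrow\theta=\Big(\frac{2-q}2\,l\Big)^{\frac q{2-q}} .
\]
The proof of (3) applies with this $\theta$ in \eqref{alpha}, and gives \cite[Theorem 2.3(ii)]{PV}.
\end{itemize}
\end{remark}

\section{Appendix: On the statement of part B}

The two observations below reconcile Theorem \ref{main} with its original wording. They are not used in its proof.

\medskip
\noindent\emph{There is no large solution when $q\le1$ and $\beta\le1$.}
Suppose that $u$ is one. Let $B_R(y)$ be an exterior tangent ball at $x_0$, so small that $u\ge1$ in $D=\Omega\cap B_{2R}(y)$. In $D$ the function $v=\log u$ satisfies
\[
\Delta v=\frac{\Delta u}u-|\nabla v|^2\le2+\|f\|_\infty+|\nabla v|-|\nabla v|^2\le C:=3+\|f\|_\infty .
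\]
For every $n\ge1$, the function
\[
v+C\big(4R^2-|x-y|^2\big)-n\big(|x-y|^{-N}-(2R)^{-N}\big)
\]
has negative Laplacian in $D$, tends to $+\infty$ on $\partial D\cap\partial\Omega$, and is nonnegative on the rest of $\partial D$. It is therefore nonnegative in $D$. Letting $n\to\infty$ at a fixed point of $D$ gives a contradiction.

\medskip
\noindent\emph{The constant for $q=\frac{2\beta}{1+\beta}$.}
In the arXiv text of \cite[Theorem 1.1]{PV}, the equation for $\alpha$ is printed as $\alpha-\alpha^{q/2}=2-q$. Theorem 2.3(ii) of that paper, from which the statement is derived, has $l=\frac2{2-q}$ in this case and gives our equation $\frac\alpha{2-q}-\alpha^{q/2}=1$. As a check, take $q=\frac32$ and $\beta=3$. The function $u=1/x_1$ solves $-\Delta u+u^3+|\nabla u|^{3/2}=0$ in $\{x_1>0\}$. It has $b=1$, so $\alpha=1$ by \eqref{b}. This value satisfies our equation and not the printed one.

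\end{document}
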